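\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\inv}{\mathrm{inv}}
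\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cond}{cond}

\begin{document}

\title{Polynomial reduction theory for all closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any representation of a reductive group, an integral vector with closed orbit is arithmetically equivalent to one whose length is bounded by an explicit power of its invariants. We also find the order of growth of the number of stable classes, and we bound the least height in a rational orbit by its moduli height and its conductor.
\end{abstract}

\maketitle

\section{Introduction}

The finiteness theorem of Borel and Harish-Chandra \cite[Theorem 6.9]{BHC} says that the integral points of a closed orbit of a reductive group fall into finitely many orbits of an arithmetic group. It contains the classical finiteness theorems for quadratic forms and binary forms, as well as Jordan's theorem on forms of higher degree \cite{Jordan}. For quadratic and binary forms more is true: each class has a representative whose coefficients are bounded by a power of an invariant (see \cite{LM,SC}). This paper proves such a bound for every representation, uniformly over all closed orbits (Theorem \ref{thm:main}).

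The closest earlier result is due to Daw and Orr \cite[Theorem 1.1]{DO}. They obtain a polynomial bound, with an unspecified exponent, for those orbits which arise from one fixed closed orbit by automorphisms of the representation. As they point out, this does not compare all closed orbits in general. For example, in an absolutely irreducible representation it covers only the scalar multiples of a single orbit. Theorem \ref{thm:siegel} removes this restriction and determines the best exponent. The arguments of \cite{BHC} have also been made algorithmic in \cite{GS} and \cite[\S8.7]{AL}.

We complement the bound with a count of stable classes (Theorem \ref{thm:count}), which yields a sharp quantitative form of Jordan's theorem (Corollary \ref{cor:forms}). We then apply the bound to heights of rational points in geometric invariant theory (Theorem \ref{thm:heights}).

\subsection{Bounding integral vectors by their invariants}

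Let $G$ be a connected reductive group over $\bQ$ and $V$ a representation over $\bQ$. Let $\Lambda\subset V(\bQ)$ be a lattice, $\Gamma\subset G(\bQ)$ an arithmetic subgroup preserving $\Lambda$, and $|\cdot|$ a norm on $V(\bR)$. A vector is \emph{polystable} if its $G$-orbit is Zariski closed, and \emph{stable} if moreover its stabilizer is finite. Choose homogeneous generators $f_i$ of $\bQ[V]^G$, of degrees $d_i>0$, and put
\[
I(v)=\max_i|f_i(v)|^{1/d_i}.
\]
Constants, including those implied by $\ll$ and $\asymp$, may depend on all such fixed data but not on the vectors.

Fix a minimal parabolic $\bQ$-subgroup $P$ with unipotent radical $N$, and a maximal $\bQ$-split torus $S\subset P$. Let $\fa=X_*(S)\otimes\bR$, and let $\fa^+\subset\fa$ be the cone on which the roots of $S$ in $N$ are non-negative. Write $V=\bigoplus V_\chi$ for the decomposition into weight spaces of $S$. The \emph{support} of a vector $v$ is $\Sigma(v)=\{\chi: v_\chi\neq0\}$.

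\begin{definition}\label{def:kappa}
For a non-empty set $\Sigma$ of weights of $V$, put
\[
\Pi(\Sigma)=\{\xi\in\fa^+:\chi(\xi)\geq-1\text{ for all }\chi\in\Sigma\},\qquad
\kappa(\Sigma)=\sup\{1+\chi(\xi):\chi\in\Sigma,\ \xi\in\Pi(\Sigma)\}.
\]
We call $\Sigma$ \emph{balanced} if $\sum_{\chi\in\Sigma}c_\chi\chi=0$ for some real numbers $c_\chi>0$. Let $\kappa(V)$ be the maximum of $\kappa(\Sigma)$ over the balanced sets, or $1$ if there are none. It is a rational number by Lemma \ref{lem:finite}.
\end{definition}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every polystable $v\in\Lambda$, there exists $\gamma\in\Gamma$ with
\[
|\gamma v|\leq C\,I(v)^{\kappa(V)}.
\]
\end{theorem}

\begin{remark}\label{rmk:main}
\begin{enumerate}[(i)]
\item Polystability cannot be dropped. The nilpotent integral $2\times2$ matrices form infinitely many conjugacy classes, and all their invariants vanish.
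\item Let $\GL_n$ act by conjugation on $r$-tuples of matrices, with $n,r\geq2$. The weights are edges of a directed graph on $n$ vertices. In a balanced set every edge lies on a directed cycle, so $\kappa(V)\leq n$. No smaller exponent works. Indeed, $\sum_iE_{i+1,i}$ and $T^nE_{1,n}$ generate the matrix algebra, so they form a polystable pair. A diagonal matrix conjugates this pair to one of size $O(T)$, while every $\GL_n(\bZ)$-conjugate of the second matrix is divisible by $T^n$.
\item The theorem applies over number fields by restriction of scalars. We do not make $C$ explicit.
\end{enumerate}
\end{remark}

In fact the bound holds for every reduced vector. Let $\theta$ be a Cartan involution of $G(\bR)$ which inverts $S$, and take a Euclidean norm adapted to $\theta$. This, and the Siegel sets attached to $(P,S,\theta)$, are recalled in \S\ref{sec:prelim}. A vector $u\in V(\bR)$ is \emph{minimal} if $|u|\leq|gu|$ for all $g\in G(\bR)$. By an \emph{invariant cone} we mean a non-empty set $\cV\subset V(\bQ)$ of non-zero polystable vectors which is preserved by $G(\bQ)$ and by $\bQ^\times$. We put
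\[
\kappa(\cV)=\max\{\kappa(\Sigma(u)):u\in P(\bR)\cV\text{ is minimal}\}.
\]
Lemma \ref{lem:balanced} shows that $\kappa(\cV)\leq\kappa(V)$.

\begin{theorem}\label{thm:siegel}
Let $\fS\subset G(\bR)$ be a Siegel set and $\cV$ an invariant cone.
\begin{enumerate}[(i)]
\item If $u\in V(\bR)$ has closed $G(\bR)$-orbit and $\theta$-stable stabilizer, then $|w|\ll|u|^{\kappa(V)}$ for all $w\in\fS u\cap\Lambda$.
\item If $u$ is minimal, then $|w|\ll|u|^{\kappa(\cV)}$ for all $w\in\fS u\cap\Lambda\cap\cV$.
\item If $\fS$ is large enough, the exponent in (ii) is optimal: there are minimal vectors $u_j$ with $|u_j|\to\infty$ and vectors $w_j\in\fS u_j\cap\Lambda\cap\cV$ with $|w_j|\gg|u_j|^{\kappa(\cV)}$.
\end{enumerate}
Furthermore, Theorem \ref{thm:main} holds with exponent $\kappa(\cV)$ for $v\in\cV\cap\Lambda$.
\end{theorem}

\subsection{The number of stable classes: a quantitative form of Jordan's theorem}

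Let $\cl_\cV(X)$ be the number of $\Gamma$-orbits of vectors $v\in\cV\cap\Lambda$ with $I(v)\leq X$. It grows at most polynomially by Theorem \ref{thm:main}. For stable vectors we can give its exact order. Let $2\rho$ be the sum of the roots of $S$ in $N$, counted with multiplicity, and put
\[
\Pi(\cV)=\bigcup_{v\in\cV}\Pi(\Sigma(v)),\qquad
E(\xi)=\sum_\chi\dim V_\chi\cdot\max\{0,1+\chi(\xi)\}-2\rho(\xi).
\]

\begin{theorem}\label{thm:count}
Let $\cV$ be an invariant cone of stable vectors. Then $\Pi(\cV)$ is a finite union of polytopes. Let $a$ be the maximum of $E$ on $\Pi(\cV)$, and $b$ the dimension of the set where it is attained. For large $X$,
\[
\cl_\cV(X)\ll X^a(\log X)^b.
\]
Suppose that $\cV=V^\circ(\bQ)$, where $V^\circ$ is a Zariski open set of stable vectors preserved by $G$ and by scalars. Then $\cl_\cV(X)\asymp X^a(\log X)^b$.
\end{theorem}

\begin{corollary}\label{cor:forms}
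Let $\SL_n$ act on the space $V$ of forms of degree $d\geq3$ in $n\geq2$ variables, and let $\cV$ be the cone of forms with non-zero discriminant.
\begin{enumerate}[(i)]
\item We have $\kappa(\cV)=n(d-1)/(d-2)$. In particular, every integral form $\varphi\in\cV$ is $\SL_n(\bZ)$-equivalent to one with coefficients $\ll I(\varphi)^{n(d-1)/(d-2)}$.
\item We have $\cl_\cV(X)\asymp X^a$, where
\[
a=\binom{n+d-1}{d}+\frac{n}{d-2}\left(\frac1{n-1}\binom{n+d-2}{d}-(n-1)\right).
\]
\item For the forms in $\cV$ with no non-trivial rational zero, the exponent in (i) can be replaced by $n$, and the number of classes is $\ll X^{\dim V}$. Hence, unless $n=2$ or $(n,d)=(3,3)$, the proportion of classes with $I(\varphi)\leq X$ that have a rational zero tends to $1$.
\end{enumerate}
\end{corollary}

\begin{remark}
The cases $n=2$ and $(n,d)=(3,3)$ are exactly those with $a=\dim V$. Asymptotic formulas are known there: see \cite{Davenport,BS1,BS2}, and \cite{BY} for irreducible binary forms ordered by the Julia invariant. We prove only the order of magnitude.
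\end{remark}

\begin{remark}
Theorem \ref{thm:siegel}(iii) concerns reduced vectors, and a class may contain shorter ones. We do not determine the best exponent for the shortest representative in general. It agrees with ours in Remark \ref{rmk:main}(ii). It also agrees with Corollary \ref{cor:forms}(i) for $n=2$ and $d$ odd, and with Corollary \ref{cor:forms}(iii) for $d$ even. To see this, take
\[
x_2(x_1^{d-1}+Tx_2^{d-1})\qquad\text{and}\qquad x_1^d+\dots+x_{n-1}^d+Tx_n^d,
\]
for which $I\asymp T^{(d-2)/(2d-2)}$ and $I\asymp T^{1/n}$ respectively. In each case the positive definite factor is at least $T$ on some member of any basis of $\bZ^n$, so every equivalent form has size $\gg T$.
\end{remark}

\subsection{Heights of rational orbits}\label{ssec:heights}

Now let $G$ and $V$ be defined over a number field $F$, and define $\kappa(V)$ using a maximal $F$-split torus. Fix a basis of $V$, and take generators $f_i$ of $F[V]^G$ with coefficients in $\cO_F$. For a place $\nu$, let $|\cdot|_\nu$ extend the standard absolute value of $\bQ$, let $\|\cdot\|_\nu$ be the maximum norm, and put $\delta_\nu=[F_\nu:\bQ_\nu]/[F:\bQ]$. Set
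\[
I_\nu(v)=\max_i|f_i(v)|_\nu^{1/d_i},\qquad m_\nu(v)=\inf_{g\in G(F_\nu)}\|gv\|_\nu.
\]
Let $v\in V(F)$ be non-zero and polystable. At a finite place we have $0<I_\nu(v)\leq m_\nu(v)$. Equality means that some $G(F_\nu)$-translate of $[v]\in\bP(V)$ reduces to a point at which some $f_i$ is non-zero; that is, $v$ has semistable reduction at $\nu$. This holds for almost all $\nu$. With $q_\nu$ the size of the residue field, define
\[
h(v)=\sum_\nu\delta_\nu\log\|v\|_\nu,\qquad
h_\inv(v)=\sum_\nu\delta_\nu\log I_\nu(v),\qquad
\cond(v)=\frac1{[F:\bQ]}\sum_{\substack{\nu\text{ finite}\\ I_\nu(v)<m_\nu(v)}}\log q_\nu.
\]
Thus $h$ is the Weil height on $\bP(V)$, and $h_\inv$ is an ample height on the quotient $\Proj F[V]^G$.

Let $X_*$ be the cocharacter lattice in the based root datum of $G_{\overline F}$. The Galois group of $F$ acts on it through a finite group $\Delta$. Let $\beta$ be the least number with the following property: for all $\sigma\in\Delta$ and $\xi\in X_*^\sigma\otimes\bR$, there is $\lambda\in X_*^\sigma$ such that $|\chi(\xi-\lambda)|\leq\beta$ for every weight $\chi$ of $V_{\overline F}$. For $\SL_n$ acting on forms of degree $d$, one has $\beta\leq d$.

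\begin{theorem}\label{thm:heights}
There is a constant $C$ such that every non-zero polystable $v\in V(F)$ satisfies
\[
h_\inv(v)+\frac{\cond(v)}{\max_id_i}-C\ \leq\ \min_{g\in G(F)}h(gv)\ \leq\ \kappa(V)\bigl(h_\inv(v)+\beta\cond(v)\bigr)+C.
\]
\end{theorem}

Answering a question of Silverman, Stout and Towsley \cite{ST} showed that the endomorphisms of $\bP^n_F$ of a given degree with bounded moduli height and bounded minimal resultant form finitely many conjugacy classes. Theorem \ref{thm:heights} turns this into a linear height bound, in which only the primes of bad reduction appear.

\begin{corollary}\label{cor:dynamics}
Fix $F$, $n\geq1$, $d\geq2$, and an ample height $h_M\geq1$ on the GIT compactification of the moduli space of endomorphisms of $\bP^n$ of degree $d$. Every such endomorphism $\psi$ over $F$ is $\PGL_{n+1}(F)$-conjugate to one whose coefficients have height
\[
\ll h_M(\psi)+\sum_\nu\log q_\nu,
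\]
where $\nu$ runs over the finite places at which no $\PGL_{n+1}(F_\nu)$-conjugate of $\psi$ has good reduction.
\end{corollary}

\section{Preliminaries on Siegel sets and minimal vectors}\label{sec:prelim}

Let $K\subset G(\bR)$ be the fixed group of $\theta$, and let $\fp$ be the $(-1)$-eigenspace of $\theta$ in the Lie algebra. Then $\fa\subset\fp$ and $G(\bR)=K\exp\fp=KP(\bR)$. We use an inner product on $V(\bR)$ for which $K$ acts by isometries and $\fp$ acts by symmetric operators. The spaces $V_\chi$ are then orthogonal.

Let $Z$ be the centralizer of $S$, and let $M\subset Z$ be the common kernel of the squares of the rational characters of $Z$. Thus $P=NZ$ and $Z(\bR)=M(\bR)\times\exp\fa$. A \emph{Siegel set} is a set
\[
\fS=\Omega\,e^{\xi_0}\exp(\fa^+)K,
\]
where $\Omega$ is a compact neighborhood of $1$ in $N(\bR)M(\bR)$ and $\xi_0\in\fa$. If $\Omega'\subset P(\bR)$ is compact, then $\Omega'\exp(\fa^+)K$ lies in a Siegel set. Each $g\in\fS$ has the form $pe^{\xi}k$ with $p\in\Omega e^{\xi_0}$, $k\in K$, and a unique $\xi=\xi(g)\in\fa^+$. We use three standard facts \cite[\S\S12, 13, 15]{Borel}.
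\begin{enumerate}[(R1)]
\item There are a Siegel set $\fS$ and a finite set $Q\subset G(\bQ)$ with $G(\bR)=\Gamma Q\fS$.
\item For every Siegel set, the fibers of $\fS\to\Gamma\backslash G(\bR)$ have bounded cardinality.
\item For every Siegel set, the elements $e^{-\xi(g)}g$ with $g\in\fS$ lie in a compact set $\Omega_1$. The map $g\mapsto\xi(g)$ sends Haar measure on $\fS$ to a positive multiple of $e^{-2\rho(\xi)}d\xi$ on $\fa^+$.
\end{enumerate}
The weight decomposition is defined over $\bQ$. So for every lattice $\Lambda'\subset V(\bQ)$ we have
\begin{equation}\label{eqn:discrete}
|w_\chi|\gg1\qquad\text{for all }w\in\Lambda'\text{ and }\chi\in\Sigma(w).
\end{equation}

\begin{lemma}\label{lem:finite}
If $\Sigma$ is balanced, then $1\leq\kappa(\Sigma)<\infty$, and the supremum is attained at a rational point $\xi$.
\end{lemma}
\begin{proof}
On $\Pi(\Sigma)$ the numbers $1+\chi(\xi)$ with $\chi\in\Sigma$ are non-negative and satisfy $\sum c_\chi(1+\chi(\xi))=\sum c_\chi$. Hence they are bounded. A rational linear function which is bounded on a rational polyhedron attains its maximum at a rational point. Taking $\xi=0$ gives $\kappa(\Sigma)\geq1$.
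\end{proof}

The next lemma is the source of uniformity. The stabilizers of polystable vectors vary in continuous families, but there are only finitely many supports. Its first case belongs to the theory of minimal vectors \cite{KN,RS}.

\begin{lemma}\label{lem:balanced}
Let $u\in V(\bR)$ be non-zero. Suppose that $u$ is minimal, or that $u$ has closed $G(\bR)$-orbit and $\theta$-stable stabilizer. Then $\Sigma(ku)$ is balanced for every $k\in K$.
\end{lemma}
\begin{proof}
Both hypotheses are preserved by $K$, so we take $k=1$. If $u$ is minimal, differentiating $|e^\xi u|^2=\sum e^{2\chi(\xi)}|u_\chi|^2$ at $\xi=0$ gives $\sum|u_\chi|^2\chi=0$.

In the second case, let $\xi\in\fa$ satisfy $\chi(\xi)\leq0$ for all $\chi\in\Sigma(u)$. By the separating hyperplane theorem, it suffices to prove that $\chi(\xi)=0$ for all these $\chi$. Let $H\subset G(\bR)$ be the stabilizer of $u$, with Lie algebra $\fh$. The vectors $e^{t\xi}u$ with $t\geq0$ are bounded. Since the orbit is closed, we can write $e^{t\xi}=b_th_t$ with $b_t$ in a compact set and $h_t\in H$.

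The symmetric space $G(\bR)/K$ is simply connected and non-positively curved. Let $o$ be its base point. Since $H$ is algebraic and $\theta$-stable, $Ho=\exp(\fh\cap\fp)o$ is complete and totally geodesic. So the distance from $e^{-t\xi}o=h_t^{-1}b_t^{-1}o$ to $Ho$ is a convex function of $t\geq0$. It is bounded and vanishes at $t=0$, so it vanishes identically. Therefore $\xi\in\fh$, which means $\xi u=0$.
\end{proof}

The following comparison is well known. We include the proof because we need it at every place.

\begin{lemma}\label{lem:oneplace}
Suppose that $G$, $V$ and the $f_i$ are defined over a local field $L$ of characteristic $0$. Fix a norm on $V(L)$ and put $m(v)=\inf_{g\in G(L)}|gv|$. Then $m(v)\asymp I(v)$ on $V(L)$.
\end{lemma}
\begin{proof}
Homogeneity and invariance give $I(v)\ll m(v)$. Suppose there are vectors $v_j$ with $m(v_j)>jI(v_j)$. After translating and scaling, we may assume that $|v_j|\leq2m(v_j)$ and that $|v_j|$ stays in a compact subset of $(0,\infty)$. A limit point $v\neq0$ satisfies $I(v)=0$, and $|gv|\geq|v|/2$ for all $g\in G(L)$. But over a perfect field, a vector on which all the $f_i$ vanish is sent to $0$ in the limit by a rational one-parameter subgroup \cite[Corollary 4.3]{Kempf}. This is a contradiction.
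\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:siegel}}

As in \cite[\S5]{BHC} and \cite{DO}, integrality enters through \eqref{eqn:discrete}. We apply it only to the lowest weights of the support, where $N$ has no effect. Balancedness then converts the resulting lower bounds into upper bounds.

\begin{proposition}\label{prop:key}
Let $\Omega'\subset P(\bR)$ be compact and let $\Lambda'\subset V(\bQ)$ be a lattice. Suppose that $w=pe^\xi u$ lies in $\Lambda'$, where $p\in\Omega'$, $\xi\in\fa^+$, and $u\in V(\bR)$ has balanced support $\Sigma$. Then $|u|\gg1$ and $|w|\ll|u|^{\kappa(\Sigma)}$.
\end{proposition}
\begin{proof}
Write $p=nz$ with $n\in N(\bR)$ and $z\in Z(\bR)$, both in fixed compact sets. Order the weights by declaring $\chi>\psi$ if $\chi-\psi$ is a non-empty sum of roots in $N$. The element $z$ preserves each $V_\psi$, and $n-1$ maps $V_\psi$ into $\bigoplus_{\chi>\psi}V_\chi$. So if $\psi$ is a minimal element of $\Sigma$, then
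\[
w_\psi=e^{\psi(\xi)}zu_\psi\neq0.
\]
By \eqref{eqn:discrete}, there is a constant $C_1$ with $e^{-\psi(\xi)}\leq C_1|u|$. Every $\chi\in\Sigma$ satisfies $\chi\geq\psi$ for some minimal $\psi$, and then $\chi(\xi)\geq\psi(\xi)$ because $\xi\in\fa^+$. Hence
\[
\chi(\xi)\geq-\log(C_1|u|)\qquad\text{for all }\chi\in\Sigma.
\]
Since $\Sigma$ is balanced, some $\chi\in\Sigma$ has $\chi(\xi)\leq0$, and so $C_1|u|\geq1$. Put $t=\log(2C_1|u|)>0$. Then $\xi/t\in\Pi(\Sigma)$, so $\chi(\xi)\leq(\kappa(\Sigma)-1)t$ for all $\chi\in\Sigma$. We conclude that
\[
|w|\ll|e^\xi u|\leq(2C_1|u|)^{\kappa(\Sigma)-1}|u|\ll|u|^{\kappa(\Sigma)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:siegel}]
We may assume throughout that the vectors are non-zero. For Theorem \ref{thm:siegel}(i) and (ii), write $w=pe^\xi ku$ with $p\in\Omega e^{\xi_0}$, $\xi\in\fa^+$ and $k\in K$. By Lemma \ref{lem:balanced}, Proposition \ref{prop:key} applies to $ku$. We have $\kappa(\Sigma(ku))\leq\kappa(V)$. In case (ii), the vector $ku=e^{-\xi}p^{-1}w$ is a minimal vector in $P(\bR)\cV$, so $\kappa(\Sigma(ku))\leq\kappa(\cV)$. Since $|u|\gg1$, both bounds follow.

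Next let $v\in\cV\cap\Lambda$. The $G(\bR)$-orbits in $(Gv)(\bR)$ are open, hence closed, so $G(\bR)v$ is closed in $V(\bR)$. It therefore contains a minimal vector $u$, and $|u|\asymp I(v)$ by Lemma \ref{lem:oneplace}. By (R1), there are $\gamma\in\Gamma$ and $x\in Q$ such that $w=x^{-1}\gamma v$ lies in $\fS u$. This vector belongs to $\cV$ and to the lattice $\sum_{x\in Q}x^{-1}\Lambda$. The previous paragraph, applied to this lattice, gives $I(v)\gg1$ and
\[
|\gamma v|\ll|w|\ll I(v)^{\kappa(\cV)}\ll I(v)^{\kappa(V)}.
\]
This is the last assertion of Theorem \ref{thm:siegel}. Taking for $\cV$ the set of all non-zero polystable rational vectors, we obtain Theorem \ref{thm:main}.

It remains to prove (iii). Choose $v\in\cV$, $n\in N(\bR)$, $z\in Z(\bR)$ and a minimal vector $u$ such that $v=nzu$ and $\kappa(\Sigma(u))=\kappa(\cV)$. Let $\xi\in\Pi(\Sigma(u))$ be a rational point at which this value is attained. The subspace $\bigoplus_{\chi(\xi)\geq-1}V_\chi$ contains $u$, and it is $P$-stable since $\xi\in\fa^+$. So it contains $v$. After scaling $u$ and $v$, we may assume that every $v_\chi$ lies in $\Lambda$.

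Choose an integer $j>0$ with $j\xi\in X_*(S)$, and let $T$ run over the $j$-th powers of positive integers. Then $T^\xi:=e^{(\log T)\xi}$ lies in $S(\bQ)$, and
\[
v_T:=T\cdot T^\xi v=\sum_\chi T^{1+\chi(\xi)}v_\chi\in\Lambda\cap\cV.
\]
The group $\Gamma\cap N(\bQ)$ is cocompact in $N(\bR)$. So it contains elements $\gamma_T$ for which $n_T=\gamma_TT^\xi nT^{-\xi}$ stays in a compact set. Now
\[
\gamma_Tv_T=n_Tz\,T^\xi(Tu),
\]
and the elements $n_TzT^\xi$ lie in one Siegel set. The vector $Tu$ is minimal of length $\asymp T$, while $|\gamma_Tv_T|\asymp T|T^\xi u|\asymp T^{\kappa(\cV)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}

We use Bhargava's method of averaging over the group \cite{Bhargava,BS1}. The use of stability to control the cusp goes back at least to Yukie's work on zeta integrals \cite{Yukie}.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $v$ be stable. If $\Pi(\Sigma(v))$ were unbounded, some non-zero $\lambda\in X_*(S)$ would be non-negative on $\Sigma(v)$. Then $\lim_{t\to0}\lambda(t)v$ would exist, contradicting stability. So $\Pi(\Sigma(v))$ is a polytope. It has dimension $r=\dim\fa$, because it contains a neighborhood of $0$ in $\fa^+$. Hence $\Pi=\Pi(\cV)$ is a finite union of $r$-simplices on each of which $E$ is affine. If $E$ attains its maximum $a'$ on such a simplex along a face of dimension $b'$, then the integral of $X^E$ over the simplex is $\asymp X^{a'}(\log X)^{b'-r}$. Therefore, putting
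\[
B(X,\xi)=\prod_\chi\max\{1,Xe^{\chi(\xi)}\}^{\dim V_\chi},
\]
we have
\[
J(X):=\int_{(\log X)\Pi}B(X,\xi)e^{-2\rho(\xi)}\,d\xi=(\log X)^r\int_\Pi X^{E(\xi)}\,d\xi\asymp X^a(\log X)^b.
\]
For a compact set $D\subset V(\bR)$, unfolding gives
\begin{equation}\label{eqn:unfold}
\int_{\Gamma\backslash G(\bR)}\#\{v\in\cV\cap\Lambda:g^{-1}v\in XD\}\,dg
=\sum_{v\in\Gamma\backslash(\cV\cap\Lambda)}\frac{\vol\{g\in G(\bR):g^{-1}v\in XD\}}{\#\Gamma_v}.
\end{equation}
The stabilizers $\Gamma_v$ are finite subgroups of $G(\bQ)$, so their orders are bounded.

For the upper bound, let $D$ be a large ball. By Lemma \ref{lem:oneplace}, if $I(v)\leq X$ then $\{g:g^{-1}v\in XD\}$ contains a translate of a fixed neighborhood of $1$. So the right side of \eqref{eqn:unfold} is $\gg\cl_\cV(X)$. By (R1), the left side is at most
\[
\sum_{x\in Q}\int_\fS\#\{w\in\cV\cap x^{-1}\Lambda:g^{-1}w\in XD\}\,dg.
\]
Let $\xi=\xi(g)$. By (R3), each $w$ counted here satisfies $|w_\chi|\ll Xe^{\chi(\xi)}$ for all $\chi$. So there are $\ll B(X,\xi)$ such vectors. If there is at least one, then \eqref{eqn:discrete} gives $\chi(\xi)\geq-\log(C_2X)$ on $\Sigma(w)$ for a constant $C_2\geq1$, and thus $\xi\in\log(C_2X)\Pi$. Using (R3) again, we get $\cl_\cV(X)\ll J(C_2X)$.

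For the lower bound, let $\cV=V^\circ(\bQ)$. Choose $R$ so large that, for all $\chi$ and all $s\geq1$, every ball of radius $sR$ in $V_\chi(\bR)$ contains $\gg s^{\dim V_\chi}$ points of $\Lambda$. For each support that occurs in $\cV$, pick a vector $v\in\cV$ with that support. After scaling $v$, the box
\[
D_v=\{y\in V(\bR):|y_\chi-v_\chi|\leq R\text{ for all }\chi\}
\]
lies in $V^\circ(\bR)$. Let $\xi\in(\log X)\Pi(\Sigma(v))$. The set $Xe^\xi D_v$ is a product of balls of radii $RXe^{\chi(\xi)}$. If $Xe^{\chi(\xi)}<1$, then $\chi\notin\Sigma(v)$, so the corresponding ball contains $0$. It follows that $Xe^\xi D_v$ contains $\gg B(X,\xi)$ points of $\Lambda$, all of which lie in $\cV$.

Take $D=\Omega_1^{-1}\bigcup_vD_v$, a compact subset of $V^\circ(\bR)$. If $g\in\fS$ and $w\in Xe^{\xi(g)}D_v$, then $g^{-1}w\in XD$. By (R2) and (R3), the left side of \eqref{eqn:unfold} is therefore $\gg J(X)$. The group $G$ acts properly on the stable locus \cite[Corollary 2.5]{MFK}, so $\{g:gD\cap D\neq\emptyset\}$ is compact. Thus the terms on the right side of \eqref{eqn:unfold} are bounded. They vanish unless $I(v)\leq C_3X$, for a constant $C_3$. Hence $\cl_\cV(C_3X)\gg J(X)$.
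\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
Forms with non-zero discriminant are stable \cite[Proposition 4.2]{MFK}. Let $S$ be the diagonal torus, let $x_i$ have weight $\xi_i$, and choose $P$ so that $\fa^+$ is given by $\xi_1\leq\dots\leq\xi_n$. We use the coordinates $q_i=\xi_i+1/d$. Then $\sum q_i=n/d$, and the weight $\chi$ of the monomial $x^\alpha$ satisfies $1+\chi(\xi)=\alpha\cdot q$.

Let $\varphi$ be a real form with non-zero discriminant, and let $\xi\in\Pi(\Sigma(\varphi))$. A standard argument shows that
\begin{equation}\label{eqn:smooth}
q_1\leq\dots\leq q_n,\qquad(d-1)q_i+q_{n+1-i}\geq0\quad(1\leq i\leq n).
\end{equation}
Indeed, if the $i$-th inequality on the right failed, then the first $n+1-i$ partial derivatives of $\varphi$ would vanish on the linear space $x_{i+1}=\dots=x_n=0$. The remaining $i-1$ would have a common zero on this $\bP^{i-1}$, giving a singular point.

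Let $\Pi'\subset\fa$ be defined by \eqref{eqn:smooth}. If $q$ satisfies \eqref{eqn:smooth}, then summing shows $\sum q_i\geq0$. Equality forces $(d-1)q_i+q_{n+1-i}=0$ for all $i$, and hence $q=0$ as $d\geq3$. So $\Pi'$ is a polytope, and its vertices span the extremal rays of the cone \eqref{eqn:smooth} in $\bR^n$.

Let $q$ be a vertex. If $(d-1)q_i+q_{n+1-i}=0$, then the inequality with index $n+1-i$ forces $q_i\leq0$. So for any $c>0$, multiplying all coordinates equal to $-c$ or $(d-1)c$ by a common factor near $1$ preserves \eqref{eqn:smooth}. By extremality,
\[
q=c\,(\underbrace{-1,\dots,-1}_{j},0,\dots,0,\underbrace{d-1,\dots,d-1}_{l}),\qquad c=\frac{n}{d((d-1)l-j)}.
\]
Here $l\geq1$, and $0\leq j\leq l$ by \eqref{eqn:smooth}. Let $q^*$ be the point of this form with $j=l=1$. It lies in $\Pi(\Sigma(\varphi_0))$, where
\[
\varphi_0=x_1^{d-1}x_n+x_2^d+\dots+x_n^d\in\cV.
\]

(i) At each vertex we have $dq_n=n(d-1)/((d-1)l-j)\leq n(d-1)/(d-2)$. Since $\alpha\cdot q\leq dq_n$, this bounds $\kappa(\cV)$ from above. Conversely, let $u$ be a shortest vector in $\exp(\fa)\varphi_0$. No two weights of $\varphi_0$ differ by a root, so $\langle\eta u,u\rangle=0$ for all $\eta\in\fp$. The function $t\mapsto|e^{t\eta}u|^2$ is convex, so $u$ is minimal. The monomial $x_n^d$ and the point $q^*$ show that $\kappa(\Sigma(u))\geq n(d-1)/(d-2)$.

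(ii) Put
\[
\epsilon(m)=\frac1m\binom{m+d-1}{d}-m=\frac{(m+1)\cdots(m+d-1)}{d!}-m.
\]
This function is strictly convex for $m>0$, with $\epsilon(1)=0$ and $\epsilon(2)=(d-3)/2$. So on the positive integers it is non-negative and non-decreasing, and it is strictly increasing for $m\geq2$. The weights of $V$ sum to zero, so
\[
E(\xi)-\dim V=\sum_\alpha\max\{0,-\alpha\cdot q\}-\sum_{i<i'}(q_{i'}-q_i).
\]
At a vertex with $j=0$, this is negative unless $\xi=0$. At a vertex with $j\geq1$, put $m=n-l$. Only monomials in the first $m$ variables contribute to the first sum, which equals $\frac{cdj}{m}\binom{m+d-1}{d}$. The second sum equals $c\,(j(n-j)+(d-1)lm)$. It is at least $cdjm$, with equality only if $j=l$. Thus
\[
E(\xi)-\dim V\leq cdj\,\epsilon(m)\leq\frac n{d-2}\,\epsilon(n-1).
\]
Equality holds at $q^*$. It fails if $j<l$, and it fails if $j=l\geq2$ because then $2\leq m<n-1$.

Since $E$ is convex and $q^*\in\Pi(\cV)\subset\Pi'$, the maximum of $E$ on $\Pi(\cV)$ is the stated number $a$. The set where $E=a$ in $\Pi'$ is a union of faces whose vertices are among $q^*$ and $\xi=0$. It does not contain the segment joining them, because $E=\dim V-2\rho$ near $\xi=0$. So $b=0$, and Theorem \ref{thm:count} gives (ii).

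(iii) The forms in question, if there are any, make up an invariant cone $\cV_0$. Each of them contains the monomial $x_1^d$. This monomial has the lowest weight, so the same is true of every form in $P(\bR)\cV_0$. Hence all the relevant polytopes lie in the region $q_1\geq0$. There $dq_n\leq n$, and $E=\dim V-2\rho$ attains its maximum only at $\xi=0$. So $\kappa(\cV_0)\leq n$ and $\cl_{\cV_0}(X)\ll X^{\dim V}$. Finally, $\epsilon(n-1)>0$ unless $n=2$ or $(n,d)=(3,3)$.
\end{proof}

\section{Heights of rational orbits: proof of Theorem \ref{thm:heights}}

We use the notation of \S\ref{ssec:heights}. Lemma \ref{lem:oneplace} compares $m_\nu$ with $I_\nu$ at a single place, and we need a comparison that is uniform in $\nu$. We first achieve semistable reduction over an extension of bounded degree, and then descend.

The first step uses the following result of Bejleri, Elmanto and Satriano \cite[Lemma 3.3 and Corollary 1.5]{BES}. Let $\cX$ be an algebraic stack of finite type over a field, with affine diagonal and a proper good moduli space. Then the polystable locus of $\cX$ is constructible. If $U\to\cX$ is a map from an irreducible variety which sends the generic point into this locus, then there are an alteration $U'\to U$ and a compactification of $U'$ to which the map extends.

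\begin{lemma}\label{lem:potential}
There is an integer $D_0$ such that the following holds for almost all finite places $\nu$. For every non-zero polystable $v\in V(F_\nu)$, there are an extension $L/F_\nu$ of degree at most $D_0$ and an element $g\in G(L)$ with $\|gv\|_\nu=I_\nu(v)$.
\end{lemma}
\begin{proof}
Let $V^{\mathrm{ss}}=\bigcup_i\{f_i\neq0\}$ and $\cX=[V^{\mathrm{ss}}/(G\times\bG_m)]$. This stack has the proper good moduli space $\Proj F[V]^G$, and its polystable points come from the non-zero polystable vectors. Apply the result above to irreducible locally closed pieces of the set of these vectors, and use Noetherian induction. We obtain a proper $F$-scheme $Y$, a $(G\times\bG_m)$-torsor $\widetilde Y\to Y$, and an equivariant map $\phi\colon\widetilde Y\to V^{\mathrm{ss}}$ whose image contains every non-zero polystable vector. By Noetherian induction again, there is a quasi-finite map to $V$ which factors through $\phi$ and has the same image. So there is $D_0$ such that every non-empty fiber of $\phi$ over a field-valued point has a point of degree at most $D_0$.

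After inverting finitely many primes in $\cO_F$, all these objects spread out. The group $G$ extends to a reductive group scheme $\cG$ acting on the standard lattice of $V$. The scheme $Y$ extends to a proper scheme, $\widetilde Y$ to a torsor over it, and $\phi$ to an equivariant map into $\bigcup_i\{f_i\neq0\}$. Let $\nu$ be one of the remaining primes, and write $v=\phi(y)$ with $y\in\widetilde Y(L)$ and $[L:F_\nu]\leq D_0$. By properness, the image of $y$ in $Y(L)$ extends to an $\cO_L$-point. The torsor over this point has a section $y_0$, by Lang's theorem and Hensel's lemma. Hence $\phi(y_0)=tgv$ for some $t\in L^\times$ and $g\in G(L)$. This vector is integral and some $f_i$ is a unit on it, so $\|tgv\|_\nu=I_\nu(tgv)=1$.
\end{proof}

\begin{proposition}\label{prop:local}
For almost all finite places $\nu$, with uniformizer $\varpi$, every non-zero polystable $v\in V(F_\nu)$ satisfies
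\[
m_\nu(v)\leq|\varpi|_\nu^{-\beta}I_\nu(v).
\]
\end{proposition}
\begin{proof}
Take $\nu$, $\cG$ and $L$ as in the proof of Lemma \ref{lem:potential}, with residue characteristic greater than $D_0$. The Galois closure of $L/F_\nu$ has degree dividing $D_0!$, so it is tamely ramified. Over the ring of integers of $F_\nu$, the group $\cG$ has a Borel subgroup containing a maximal torus, and this torus splits over an unramified extension. Its cocharacter lattice is $X_*$, with Frobenius acting by some $\sigma\in\Delta$. After enlarging $L$, we may assume that $L/F_\nu$ is Galois and tamely ramified, and that it splits this torus.

Let $\cB(L)$ be the enlarged Bruhat--Tits building of $G$ over $L$ \cite{Tits}. Let $o\in\cB(F_\nu)$ be a hyperspecial point attached to $\cG$. Its stabilizer in $G(L')$ is $\cG(\cO_{L'})$ for every finite extension $L'$. The apartment of our torus is $o+X_*\otimes\bR$, and we normalize its coordinates by $\lambda(\varpi)o=o+\lambda$. Call a point of $\cB(L)$ \emph{rational} if it is a $G(L)$-translate of $o+\xi$ with $\xi\in X_*\otimes\bQ$. Such a point has the form $go$, with $g\in G(L')$ for some finite extension $L'/L$. We put
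\[
\Phi(go)=\log\|g^{-1}v\|_\nu.
\]
This is independent of $g$, and it is invariant under $\Gal(L/F_\nu)$. For $g\in G(L)$ and rational $\xi$, decomposing into weight spaces for the torus gives
\begin{equation}\label{eqn:apartment}
\Phi(g(o+\xi))=\max_\chi\bigl(\log\|(g^{-1}v)_\chi\|_\nu-\chi(\xi)\log|\varpi|_\nu\bigr).
\end{equation}
Any two points lie in a common apartment. So $\Phi$ is Lipschitz, and it extends to a convex function on $\cB(L)$ satisfying \eqref{eqn:apartment} for all real $\xi$.

The set $\{\Phi\leq\log I_\nu(v)\}$ is closed, convex and Galois stable. It is non-empty by Lemma \ref{lem:potential}. By the Bruhat--Tits fixed point theorem, it contains a point $x$ fixed by $\Gal(L/F_\nu)$. For a tamely ramified Galois extension, the fixed locus in $\cB(L)$ is $\cB(F_\nu)$, by a theorem of Rousseau (see \cite{Prasad}). Thus $x=g(o+\xi)$ with $g\in G(F_\nu)$ and $\xi\in X_*^\sigma\otimes\bR$. Replacing $g$ by $g\lambda(\varpi)$ for a suitable $\lambda\in X_*^\sigma$, we may assume $|\chi(\xi)|\leq\beta$ for all weights $\chi$. Then \eqref{eqn:apartment} gives $\|g^{-1}v\|_\nu\leq|\varpi|_\nu^{-\beta}I_\nu(v)$.
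\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heights}]
At a finite place the infimum $m_\nu(v)$ is positive, so it is attained. It equals $\|v\|_\nu=1$ for almost all $\nu$. Put $H=\prod_\nu m_\nu(v)^{\delta_\nu}$.

Suppose that $\nu$ is finite and $I_\nu(v)<m_\nu(v)$. Scale a shortest vector in $G(F_\nu)v$ to have norm $1$. All $f_i$ are then divisible by $\varpi$ on it, so $I_\nu(v)\leq|\varpi|_\nu^{1/\max d_i}m_\nu(v)$. Note that $-\delta_\nu\log|\varpi|_\nu=(\log q_\nu)/[F:\bQ]$. We combine this with Proposition \ref{prop:local}, using Lemma \ref{lem:oneplace} at the finitely many remaining places. The result is
\[
h_\inv(v)+\frac{\cond(v)}{\max_id_i}-O(1)\leq\log H\leq h_\inv(v)+\beta\cond(v)+O(1).
\]
Clearly $\log H\leq h(gv)$ for all $g\in G(F)$. So it remains to find a translate of $v$ of height at most $\kappa(V)\log H+O(1)$.

Below, $c_\nu$ and $c'_\nu$ are constants which do not depend on $v$ and equal $1$ for almost all $\nu$. For each finite $\nu$, choose $g_\nu\in G(F_\nu)$ with $\|g_\nu v\|_\nu=m_\nu(v)$, taking $g_\nu=1$ for almost all $\nu$. By finiteness of class numbers \cite[Theorem 5.1]{BorelAdele}, the group $G(\bA_f)$ of finite adelic points is the product of a compact set and $G(F)$. So there is $g\in G(F)$ with $\|gv\|_\nu\leq c_\nu m_\nu(v)$ at all finite places.

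Let $y$ be an idele with $|y_\nu|_\nu=1/m_\nu(v)$ at the finite places and $|y_\nu|_\nu=H/m_\nu(v)$ at the infinite places. It has norm $1$. The group of idele classes of norm $1$ is compact, so there is $t\in F^\times$ with $|t|_\nu\leq c'_\nu|y_\nu|_\nu$ for all $\nu$. The vector $w=tgv$ then lies in the fixed lattice
\[
\Lambda=\{w'\in V(F):\|w'\|_\nu\leq c_\nu c'_\nu\text{ for all finite }\nu\},
\]
and it satisfies $m_\nu(w)\ll H$ at each infinite place.

We now restrict scalars to $\bQ$. This does not change the roots or the weights of a maximal split torus, so it does not change $\kappa(V)$. The vector $w$ remains polystable, and $I(w)\ll H$ by Lemma \ref{lem:oneplace}. Theorem \ref{thm:main} gives $\gamma\in G(F)$ such that $\gamma w\in\Lambda$ and $\|\gamma w\|_\nu\ll H^{\kappa(V)}$ at each infinite place. Therefore $h(\gamma gv)=h(\gamma w)\leq\kappa(V)\log H+O(1)$.
\end{proof}

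\begin{proof}[Proof of Corollary \ref{cor:dynamics}]
Let $W$ be the space of $(n+1)$-tuples of forms of degree $d$, with the conjugation action of $\GL_{n+1}$. A scalar $t$ acts by $t^{1-d}$, so $V=W^{\otimes(n+1)}\otimes\det^{d-1}$ is a representation of $G=\PGL_{n+1}$. If $w\in W(F)$ represents $\psi$, put $v=w^{\otimes(n+1)}$. Then $h(v)=(n+1)h(w)$.

The $(n+1)$-st power of the resultant is an invariant function on the closed cone of such tensors. Since $G$ is reductive, it extends to a homogeneous invariant $f$ of $V$. We include a multiple of $f$ among the $f_i$. Endomorphisms of degree $d\geq2$ have finite stabilizers \cite{PST}. So all orbits in the closed subset $f=f(v)$ of the cone have the same dimension, and $v$ is polystable. Outside a fixed finite set of places, good reduction of a conjugate of $\psi$ makes $f$ a unit on a primitive multiple of a translate of $v$, so $m_\nu(v)=I_\nu(v)$. Finally, $h_\inv(v)\ll h_M(\psi)$ because $h_M$ is ample. The claim follows from Theorem \ref{thm:heights}.
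\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:heights} minimizes at the finite places and then reduces at the infinite ones. This is the pattern used for models of genus one curves in \cite{CFS}. Place-by-place comparisons between a height and the height on the quotient go back to Burnol \cite{Burnol}. Convex functions like $\Phi$ are studied by Maculan \cite{Maculan}, and by Rumely \cite{Rumely} for rational maps of $\bP^1$.
\end{remark}

\end{document}
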